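\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\TT}{{\mathbb T}}
\newcommand{\F}{{\cal F}_{\delta}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{{\LARGE\sf All or Nothing: Scaling Limits of Critical Percolation
under Arbitrary Cellular Automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Camia, Newman and Sidoravicius found cellular automata which, applied to
critical site percolation on the triangular lattice, leave the macroscopic
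cluster boundaries in place. We determine all the automata that do so. No
monotonicity or symmetry is assumed, and the criterion involves only finite
perturbations of a striped configuration. If it holds, the Aizenman--Burchard
distance between the boundaries of the input and of the output is almost surely
$O(\delta\log(1/\delta))$ at lattice spacing $\delta$, and this order is best
possible. If it fails, the two systems of boundaries are asymptotically
independent. For the original automaton we also find the exact order of the
distance after $n$ steps, uniformly in $1\le n\le\infty$.
\end{abstract}

\section{Introduction}

Universality is the expectation that the large scale behavior of a critical
system does not depend on its microscopic definition. In two-dimensional
percolation the object that should be universal is known. Smirnov~\cite{smirnov}
proved Cardy's formula for critical site percolation on the triangular lattice
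$\TT$, and Camia and Newman~\cite{cn} showed that the cluster boundaries of that
model converge to the loop ensemble now called CLE$_6$. A proof of Cardy's
formula for Voronoi percolation has recently appeared in the
preprint~\cite{voronoi}.

Such results concern probability distributions. Camia, Newman and
Sidoravicius~\cite{cns} found a form of universality that concerns individual
realizations. They ran a particular cellular automaton T from a critical
percolation configuration. Their main theorem states that the distance, in the
sense of Aizenman and Burchard~\cite{ab}, between the cluster boundaries at time
$0$ and at any time $n\le\infty$ tends to zero almost surely with the lattice
spacing. They obtained the same result for the zero-temperature Domany model,
whose critical exponents were then studied in~\cite{cn04}. Camia treated
bootstrap percolation~\cite{camia05} and later all monotonic
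enhancements~\cite{camia08}. Such an enhancement either is essential in the sense
of Aizenman and Grimmett~\cite{ag}, and shifts the critical point, or leaves the
full scaling limit unchanged. To our knowledge this is the most general earlier
result of its kind.

These arguments use special features of the rule, such as monotonicity or a
supply of paths that never change. Here we consider an \emph{arbitrary}
translation invariant rule of finite range, deterministic or probabilistic, and
show that only two things can happen. Either the boundaries of the output follow
those of the input to within a logarithmic number of lattice spacings, or the two
become independent in the scaling limit. No automaton retains a part of the
macroscopic picture.

The two cases are told apart by a deterministic test. Give alternate signs to the
rows of $\TT$, change finitely many sites, and record how the boundary lines
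coming from infinity are joined up. The first case occurs exactly when the
automaton always preserves this pairing, up to a translation.

When the test fails, a counting argument in the Temperley--Lieb monoid produces a
local move that reconnects the clusters of the input but not those of the output.
A comparison in the spirit of~\cite{ag} then reduces independence to noise
sensitivity~\cite{bks,gps10}. Our use of the Efron--Stein inequality in this step
is borrowed from~\cite{agmt}. When the test is passed, we encode the input and
the output by planar graphs whose edges are locally pivotal sites, much as is
done for near-critical percolation in~\cite{gps18,yao}. Theorems of Lehman and
Whitney show that the two graphs are essentially isomorphic, and a packing
argument shows that the isomorphism moves nothing very far.

Section~\ref{defs} contains the definitions and the main results, which are
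proved in Section~\ref{proofs}. In Section~\ref{last} we discuss further models,
among them one showing that the logarithm cannot be removed.

\section{Definitions and results}\label{defs}

We write $(j,k)$ for the site $j+ke^{i\pi/3}$ of $\TT$, call $k$ its {\bf row},
and identify each site with its hexagon in the dual lattice. Put
$\|(j,k)\|=\max(|j|,|k|)$. A {\bf box} is a set
$\Lambda(z,R)=\{x:\|x-z\|\le R\}$. Its outermost sites form its {\bf rim} and the
others its {\bf interior}. The letters $c,C$ denote positive constants which may
change from line to line.

\subsection{The automata and the percolation models}

An {\bf input} $\omega=(\sigma,u)$ assigns to each site a spin $\sigma_x=\pm1$
and a label $u_x$ from a finite set containing $0$. In the random input all these
variables are independent, the spins are uniform, and the labels have a common
law of full support. Thus $\sigma$ is critical site percolation.

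A {\bf local map} $\Phi$ of range $r$ sends inputs to spin configurations in such
a way that $(\Phi\omega)_x$ depends only on $\omega$ in $\Lambda(x,r)$. It is a
{\bf cellular automaton} if it commutes with translations. Deterministic automata
are those with a single label. Any fixed number of steps of an automaton is again
an automaton.

The automaton T of~\cite{cns} is deterministic. It flips $\sigma_x$ unless $x$
agrees with two of its neighbors that are not adjacent to each other. We write
$\sigma^n=\text{T}^n\sigma$. Almost surely each spin flips finitely
often~\cite[Proposition~2.1]{cns}, so that $\sigma^\infty$ is defined.

The {\bf striped input} $\omega^s=(\sigma^s,0)$ has $\sigma^s_{(j,k)}=(-1)^k$.
Its cluster boundaries are horizontal zigzag lines, and we give the index
$k+\frac12$ to the line between rows $k$ and $k+1$. Suppose that $\xi$ is a
{\bf finite perturbation} of $\pm\sigma^s$, meaning that it differs from it at
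finitely many sites. The infinite boundaries of $\xi$ then pair off the left and
right ends of the lines. We call this pairing the {\bf diagram} $[\xi]$. It
carries the same information as the knowledge of which far left and far right
half-rows belong to a common cluster.

\begin{definition}
A local map $\Phi$ {\bf preserves diagrams} if $\Phi\omega^s=\sigma^s$ and
$[\Phi\omega]=[\sigma]$ for every finite perturbation $\omega=(\sigma,u)$ of
$\omega^s$. An automaton is {\bf faithful} if it preserves diagrams after being
composed with some translation and, if necessary, with the global spin flip.
\end{definition}

\subsection{The space of curves}

We use the setting of~\cite{ab,cns}. Let $\text{d}$ be the metric with length
element $(1+|v|^2)^{-1}|dv|$ on the plane with a point at infinity added. The
distance between two curves is the infimum of
$\sup_t\text{d}(\gamma(t),\gamma'(t))$ over their monotone parametrizations, and
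$\dist$ is the resulting Hausdorff distance between closed sets of curves. The
analogous distance between curves in the Euclidean metric will be called the
Fr\'echet distance.

A {\bf b-path} of a configuration $\xi$ is a finite path of distinct dual edges,
each separating opposite spins. We denote by $\F(\xi)$ the closure of the set of
all b-paths of $\xi$, scaled by $\delta$, together with the constant curve at
infinity. That curve is in the closure anyway if there are infinitely many
b-paths.

\subsection{Main results}

\begin{theorem}\label{main}
Let $\Phi$ be any cellular automaton and let $\omega=(\sigma,u)$ be the random
input.
\begin{enumerate}
\item[(a)] If $\Phi$ is faithful, there is a constant $C$ such that almost
surely, for all sufficiently small $\delta$,
\begin{equation}\label{rate}
\dist\big(\F(\sigma),\F(\Phi\omega)\big)\le C\delta\log(1/\delta).
\end{equation}
\item[(b)] If $\Phi$ is not faithful, then for all bounded Lipschitz functions
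$\phi$ and $\psi$,
\[
\lim_{\delta\to0}\Cov\big(\phi(\F(\sigma)),\psi(\F(\Phi\omega))\big)=0 .
\]
\end{enumerate}
\end{theorem}

The order in~(\ref{rate}) is attained by a nearest neighbor rule
(Proposition~\ref{sharp}). Part~(b) makes no claim about the law of the output,
which need not even be critical.

\begin{corollary}\label{cor}
The distance $\dist(\F(\sigma),\F(\Phi\omega))$ tends to zero in probability
along some sequence $\delta\to0$ if and only if $\Phi$ is faithful. In that case
it tends to zero almost surely, and $\F(\Phi\omega)$ converges in law to the
scaling limit of $\F(\sigma)$.
\end{corollary}

The constant in~(\ref{rate}) depends on $\Phi$, so Theorem~\ref{main} does not
cover the final state of a general automaton. For T, however, our method is
uniform in time and leads to the following sharp form of~\cite[Theorem~1]{cns}.

\begin{theorem}\label{thmT}
There are constants $0<c<C$ such that almost surely, for all sufficiently small
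$\delta$ and simultaneously for all $n\in\{1,2,\ldots,\infty\}$,
\[
c\le\frac{\dist(\F(\sigma),\F(\sigma^n))}
{\delta\big(\sqrt{\log(1/\delta)}+\min\{n,\log(1/\delta)\}\big)}\le C .
\]
\end{theorem}

An upper bound of order $\delta\log(1/\delta)$ for T is implicit in the estimates
of~\cite{cns}. What Theorem~\ref{thmT} adds is the dependence on $n$ and the
lower bound.

\section{Proofs}\label{proofs}

We begin with some definitions and two lemmas that serve for both parts of
Theorem~\ref{main}. Unless $\delta$ is displayed, distances are in lattice units.

Two configurations are {\bf equivalent} in a box if they agree on its rim and the
same pairs of rim sites are joined by constant sign paths within the box. This
amounts to saying that their b-paths pair the sign changes along the rim in the
same way.

\begin{lemma}\label{distort}
Suppose that $\xi$ and $\xi'$ agree outside the interiors of some disjoint boxes
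of radius $m$, and are equivalent in each of them. Then every b-path of $\xi$ of
diameter larger than $Cm$ is within Fr\'echet distance $Cm$ of a b-path of
$\xi'$.
\end{lemma}

\pf Discard an initial and a final portion lying inside a box, if there are any.
Replace each passage through a box by the passage of $\xi'$ with the same ends.
\epf

\begin{definition}
A {\bf switch} is a pair $(A^+,A^-)$ of input patterns on a box, with the same
spins on the rim, such that
\begin{enumerate}
\item[(i)] rim sites joined by a plus path in $A^-$ are also joined by one in
$A^+$;
\item[(ii)] there are rim sites $p_1,p_2,p_3,p_4$, in cyclic order, with
$p_1,p_3$ joined by a plus path in $A^+$ and $p_2,p_4$ joined by a minus path in
$A^-$.
\end{enumerate}
\end{definition}

Given a switch, tile $\TT$ by hexagonal {\bf cells}, which are balls of a large
radius $K$ in the graph distance. Place a copy of the box of the switch in the
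middle of each cell. We write $(\zeta,A)$ for the content of a cell, where $A$ is
the pattern in this box and $\zeta$ is the rest.

A {\bf quad} is a polygon $Q$ whose boundary is divided into left, top, right and
bottom sides. Freeze the cells within distance $2$ of the boundary of
$\delta^{-1}Q$: to minus if they are within distance $2$ of the top or bottom
side, and to plus otherwise. The {\bf crossing variable} $f$ of $Q$ is the
indicator that a plus path then joins the left and right sides in $\delta^{-1}Q$.
By the Russo--Seymour--Welsh (RSW) estimates, it agrees with the ordinary
crossing indicator with probability tending to one as $\delta\to0$. A
{\bf section} of $f$ is a function of the content of one cell, obtained by fixing
everything outside that cell.

\begin{lemma}\label{fill}
If $K$ is large enough, depending only on the switch, then for small $\delta$
every section $g$ of a crossing variable satisfies
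$g(\zeta,A^+)\ge g(\zeta,A^-)$ for all $\zeta$. Unless $g$ is constant, the
inequality is strict for some $\zeta$.
\end{lemma}

\pf The inequality follows from~(i). Let $g$ be nonconstant. There is a plus
crossing from left to right when the cell is all plus, and a minus crossing from
top to bottom when it is all minus. Both must use the cell. Hence four distinct
sites of the outer boundary of the cell, of alternating signs, are joined outside
the cell to the four sides.

We continue these arms inward, as in~\cite{ag,bbr}. On each of the six sides of
the outer boundary choose an interval of length $K/6$ free of the four sites. The
intervals leave six arcs, each containing a corner. From each of the four sites
go $K/100$ steps parallel to the diagonal of the cell through the corner of its
arc. These segments are disjoint and end well inside the cell. There, for large
$K$, they can be fanned out and led disjointly around the box to
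$p_1,\ldots,p_4$, with the plus arms arriving at $p_1$ and $p_3$. Let $\zeta$
give each path the sign of its arm. By~(ii), $g(\zeta,A^+)=1$ and
$g(\zeta,A^-)=0$. \epf

From now on $K$ is fixed as in the lemma.

\subsection{Proof of Theorem \ref{main}(b)}

The first step is deterministic.

\begin{lemma}\label{invisible}
If $\Phi$ is not faithful, there are a switch and a smaller concentric box
$\Lambda_0$ with the following property. Replacing $A^-$ by $A^+$ in any input
changes the output only in the interior of $\Lambda_0$, and the two outputs are
equivalent in $\Lambda_0$.
\end{lemma}

\pf We first show that there are finite perturbations $\omega,\omega'$ of
$\omega^s$ such that
\begin{equation}\label{pair}
[\sigma]\ne[\sigma'],\quad\text{while $\Phi\omega$ and $\Phi\omega'$ are
equivalent in all large boxes $\Lambda(0,R)$.}
\end{equation}
By translation invariance, $\Phi\omega^s$ is either constant or equal to
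$\pm\sigma^s$. In the first case, take $\omega=\omega^s$ and obtain $\omega'$ by
flipping one spin. In the second case, let ${\cal R}$ be the set of pairs
$([\sigma],[\Phi\omega])$ over all finite perturbations. If~(\ref{pair}) never
holds, then
\begin{equation}\label{inj}
(D,E),(D',E)\in{\cal R}\quad\Longrightarrow\quad D=D' .
\end{equation}
We show that this forces $\Phi$ to be faithful.

Diagrams are noncrossing pairings which join the two ends of every line outside
some finite window. They are multiplied by placing them side by side and erasing
closed loops. Let $\df(D)$ be the number of pairs of $D$ that consist of two left
ends. A diagram with $\df(D)=1$ joins the left ends $\alpha\pm\frac12$ and the
right ends $\beta\pm\frac12$ for some integers $\alpha,\beta$, and is determined
by them. We denote it by $\langle\alpha,\beta\rangle$. Following the strands
gives
\begin{equation}\label{product}
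\langle\alpha,\beta\rangle\langle\alpha',\beta'\rangle
=\langle\alpha,\beta'\rangle\quad\text{if }|\beta-\alpha'|\le1,
\end{equation}
while otherwise the product has $\df=2$. Flipping one spin of $\sigma^s$ in row
$k$ produces $e_k=\langle k,k\rangle$. The diagrams supported in a window of $w$
lines form the Temperley--Lieb monoid. It is generated by the $e_k$ that it
contains, and its size is the Catalan number $c_w$ (see~\cite{kauffman}).

The set ${\cal R}$ contains $(1,1)$ and is invariant under shifts by two rows. It
is closed under products, because perturbations can be placed far apart
horizontally. It contains pairs $(e_k,a_k)$, where $a_k$ is the diagram of the
output after a single flip in row $k$.

We claim that $\df(E)\le\df(D)$ for all $(D,E)\in{\cal R}$. Suppose not, and let
$D$ and $E$ be supported in a window of $w$ lines, with $w$ even. Multiplying $m$
copies shifted by multiples of $w$ gives $(D_m,E_m)\in{\cal R}$, supported in a
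window $W$ of $mw$ lines. The numbers $p$ and $q$ of strands of $D_m$ and $E_m$
that run from left to right in $W$ satisfy $p\ge q+2m$. For every $X$ supported
in $W$ there is $(X,Y)\in{\cal R}$, where $Y$ is a product of $a_k$'s and is
supported in $W$ enlarged by $r$ lines on each side. As $X$ varies, $D_mXD_m$
takes $c_p$ values, since $X$ can close off the returning strands of both factors
and join the $2p$ others in any noncrossing way. On the other hand, $E_mYE_m$
takes at most $c_{q+2r}$ values. For $m>r$ this contradicts~(\ref{inj}), and the
claim follows.

Now $a_k\ne1$ by~(\ref{inj}), so $a_k=\langle\alpha_k,\beta_k\rangle$ with
$\alpha_{k+2}=\alpha_k+2$. Applying the claim to $(e_ke_l,a_ka_l)$ gives
$|\beta_k-\alpha_l|\le1$ for $l=k-1,k,k+1$. Therefore $\beta_k=\alpha_{k-1}+1$
and $\alpha_k-\alpha_{k-1}\in\{0,1,2\}$. If $\alpha_k=\alpha_{k-1}$, then
$a_{k-1}a_k=a_k$ by~(\ref{product}), although $e_{k-1}e_k\ne e_k$. This is
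excluded by~(\ref{inj}). Two consecutive increments add up to $2$, so all of them
equal $1$, and $a_k=e_{k+h}$ for a fixed $h$. Thus ${\cal R}$ contains every pair
$(D,E)$ in which $E$ is $D$ shifted by $h$ rows. By~(\ref{inj}) it contains no
others, and $\Phi$ is faithful. This proves~(\ref{pair}).

It remains to make a switch. Since $[\sigma]\ne[\sigma']$, two half-rows of the
same sign are joined in one of the configurations and not in the other. In the
other they are separated by a path of the opposite sign joining two further
half-rows. So we have four half-rows of alternating signs, with the plus ones
joined in $\sigma$, say, and the minus ones joined in $\sigma'$. Let the interior
of $\Lambda_0$ contain all sites where the inputs differ from $\omega^s$ or the
outputs differ from $\Phi\omega^s$. Restrict $\omega$ and $\omega'$ to a much
larger concentric box, and let $p_1,\ldots,p_4$ be the sites where the four
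half-rows meet its rim. In both patterns recolor the rim with the same four arcs
of constant sign, without changing the signs of the $p_i$. The resulting patterns
$A^+,A^-$ satisfy~(ii). They satisfy~(i) because in $A^+$ all plus sites of the
rim are joined. The statement about outputs follows from~(\ref{pair}) and the
finite range of $\Phi$. \epf

Form the cells for this switch. For a cell $Z$, let $\E_Z$ be the average over
its content. Let $\Pi_Z$ be the conditional expectation that forgets which of
$A^+,A^-$ occupies the middle of $Z$, if one of them does, and retains all other
information. Then $\Pi=\prod_Z\Pi_Z$ is the conditional expectation with respect
to a $\sigma$-field ${\cal G}$.

We use two known properties of critical percolation.

\begin{itemize}
\item[(P1)] Crossings are noise sensitive (\cite{bks}; see
\cite[Section~8]{gps10} for quads). That is, the Fourier--Walsh coefficients of a
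crossing variable satisfy $\sum_{0<|S|\le k}\hat f(S)^2\to0$ as $\delta\to0$, for
every fixed $k$.
\item[(P2)] In a disk with constant boundary spins, the boundary loops and the
set of crossed quads converge jointly in law, and in the limit the loops are a
measurable function of the crossed quads (\cite{cn}, \cite[Section~2.3]{gps13},
\cite[Theorem~6.10]{hs}). The crossing events of polygonal quads generate the
$\sigma$-field of the limiting set of crossed quads, and are continuity sets for
its law~\cite{ss}.
\end{itemize}

\begin{lemma}\label{quenched}
If $f_1,\ldots,f_m$ are the crossing variables of fixed quads and
$\chi:\{0,1\}^m\to{\mathbb R}$, then $\Var\big(\Pi\chi(f_1,\ldots,f_m)\big)\to0$
as $\delta\to0$.
\end{lemma}

\pf Let $f$ be one of the $f_i$. Let $F$ be a convex combination of sections of
$f$ in a cell $Z$, and let $q$ be the total weight of the nonconstant ones. Then
$\Var F\le q^2$, and $\sum_\zeta(F(\zeta,A^+)-F(\zeta,A^-))\ge q$ by
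Lemma~\ref{fill}. A cell has finitely many contents, all of positive probability.
So the Cauchy--Schwarz inequality gives a constant $\theta\in(0,1)$ such that
\begin{equation}\label{onecell}
\|F-\Pi_ZF\|_2^2\ge\theta q^2\ge\theta\Var F .
\end{equation}
Define $M_Z=(I+\Pi_Z)/2$ and $N_Z=\rho I+(1-\rho)\E_Z$, where
$\rho=\sqrt{1-3\theta/4}$. By~(\ref{onecell}),
\[
\|M_ZF\|_2^2=\|F\|_2^2-\tfrac34\|F-\Pi_ZF\|_2^2
\le\|F\|_2^2-(1-\rho^2)\Var F=\|N_ZF\|_2^2 .
\]
If we apply Markov operators to $f$ in the other cells and then fix those cells,
we obtain a convex combination of sections. Hence we may replace $M_Z$ by $N_Z$
one cell at a time. Writing $M=\prod M_Z$ and $N=\prod N_Z$, and noting that both
preserve the mean, we get
\[
\Var(Mf)\le\Var(Nf)\le\sum_{S\ne\emptyset}\rho^{2|S|/|Z|}\hat f(S)^2 ,
\]
which tends to zero by~(P1).

Let $J_Z(f)$ be the event that the section of $f$ in $Z$ is nonconstant.
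Expanding $M=\prod(\Pi_Z+\frac12(I-\Pi_Z))$ into orthogonal terms and
using~(\ref{onecell}) again, we find
\[
\Var(Mf)\ge\frac14\sum_Z\Big\|(I-\Pi_Z)\prod_{Z'\ne Z}\Pi_{Z'}f\Big\|_2^2
\ge\frac\theta4\sum_Z\E\big[{\mathbb P}(J_Z(f)\mid{\cal G})^2\big].
\]
So the last sum tends to zero. Finally, changing the content of $Z$ changes
$\Pi\chi(f_1,\ldots,f_m)$ by at most
$2\|\chi\|_\infty\sum_i{\mathbb P}(J_Z(f_i)\mid{\cal G})$. The Efron--Stein
inequality over the cells completes the proof. \epf

We can now prove part~(b). By RSW, setting the spins outside a disk of radius
$R/\delta$ to plus changes $\F(\sigma)$ by an amount that is small in probability
for large $R$, uniformly in small $\delta$. Passing from a collection of loops to
the collection of their arcs is continuous. Therefore~(P2) shows that, as
$\delta\to0$, the variable $\phi(\F(\sigma))$ can be approximated in $L^2$ to any
given accuracy by a fixed function of finitely many crossing variables.
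Lemma~\ref{quenched} gives
\begin{equation}\label{forget}
\Var\big(\Pi\phi(\F(\sigma))\big)\to0 .
\end{equation}

If the output is deterministic, there is nothing to prove. Otherwise it has
boundary edges with positive probability. Since it is finitely dependent, these
edges become dense on the sphere, in probability, as $\delta\to0$. Let $\omega'$
be a copy of $\omega$ which is conditionally independent of it given ${\cal G}$.
Lemmas~\ref{invisible} and~\ref{distort} match the long b-paths of $\Phi\omega$
and $\Phi\omega'$, and the short ones can be matched with nearby edges. Thus
$\dist(\F(\Phi\omega),\F(\Phi\omega'))\to0$ in probability, and so
$(I-\Pi)\psi(\F(\Phi\omega))\to0$ in $L^2$. Together with~(\ref{forget}), this
shows that the covariance tends to zero. \epf

\subsection{Proof of Theorem \ref{main}(a)}

We prove a statement in which the constants do not depend on the range of the
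map. It will also give Theorem~\ref{thmT} for large $n$.

\begin{definition}
A {\bf socket} is an input pattern on a box, with the central spin left free,
together with a smaller concentric box of radius at least $2$, its {\bf core}. We
require that the two horizontal neighbors of the center be plus and the other
four minus, and that the two completions of the pattern form a switch.

A local map {\bf accepts} the socket if the following holds wherever the pattern
occurs in an input. The central spin affects the output only in the interior of
the core, and the output is equivalent in the core to the spins of the input.
\end{definition}

\begin{proposition}\label{shadow}
For every socket there are a constant $C$ and an almost surely finite random
variable $N$ with the following property. Let $\Psi$ be any local map that
preserves diagrams and accepts the socket. Then for each b-path $\gamma$ of one
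of $\sigma,\Psi\omega$ there is a b-path $\gamma'$ of the other such that, for
suitable parametrizations,
\[
|\gamma(t)-\gamma'(t)|\le C\log(|\gamma(t)|+N)\quad\text{for all }t .
\]
\end{proposition}

This implies part~(a). A translation moves curves by $O(\delta)$ and the global
flip does not move them, so we may assume that $\Phi$ preserves diagrams. Then
$\Phi$ accepts the socket given by $\omega^s$ on $\Lambda(0,2r+2)$, with core
$\Lambda(0,r+2)$. Indeed, the output in the core is that of $\omega^s$ or of its
flip at the origin, and equality of diagrams gives equivalence in the core. For
small $\delta$, the proposition bounds $\dist(\F(\sigma),\F(\Phi\omega))$ by
\begin{equation}\label{scale}
C\sup_{v}\frac{\delta\log(|v|+N)}{1+\delta^2|v|^2}\le C'\delta\log(1/\delta).
\end{equation}

To prove the proposition, form the cells for the switch of the socket. A
{\bf center} is the central site of a cell in whose middle the socket occurs. It
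is {\bf on} or {\bf off} according as its spin is plus or minus. A {\bf piece} is
a plus cluster of the configuration obtained by turning all centers off. We
regard the pieces as the vertices of a plane graph. Each center is an edge,
joining the pieces of its two horizontal neighbors. A subgraph is said to lie in
a region if all its pieces and centers do.

\begin{lemma}\label{cycles}
There are constants $c,C$ and an almost surely finite $N$ such that the following
holds with $\ell(z)=C\log(\|z\|+N)$. For every site $z$ and every $R\ge\ell(z)$,
the annulus $\Lambda(z,2R)\setminus\Lambda(z,R)$ contains at least
$\max(3,cR)$ vertex-disjoint cycles surrounding $z$.
\end{lemma}

\pf Let $\nu_p$ be the Bernoulli law with density $p$ of the spins in a cell. Let
$\nu^+$ be the law of these spins in the random input after the center, if there
is one, has been turned on. By Lemma~\ref{fill}, there is $\theta>0$ such that
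$\nu^+(g)\ge\nu_{1/2}(g)+\theta$ for every nonconstant section $g$. Hence for
some fixed $p>1/2$ we have $\nu^+(g)\ge\nu_p(g)$ for all sections. Changing the
law one cell at a time, we see that with all centers on, every crossing variable
has mean at least its mean in supercritical percolation. So parallelograms of any
fixed shape have plus crossings with probability tending to one as their size
grows. In the same way they have minus crossings when all centers are off.

Call a site $v$ whose coordinates are multiples of $m$ \emph{good} if it is
surrounded by a plus circuit in $\Lambda(v,m)\setminus\Lambda(v,2m/3)$ when all
centers are on, and by a minus circuit in $\Lambda(v,3m)\setminus\Lambda(v,2m)$
when all are off. For large $m$, the good sites dominate a Bernoulli process on
$m{\mathbb Z}^2$ of density close to one~\cite{lss}. Fix such an $m$. By a
Peierls estimate, except with probability $Ce^{-cR}$, every path of
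$m{\mathbb Z}^2$ across the middle third of the annulus, diagonal steps allowed,
contains at least $cR$ good sites. There are then $cR$ disjoint nested circuits
of good sites. We keep every tenth one, so that they are at distance at least
$10m$ from each other.

The plus circuits of adjacent good sites intersect. Because of the minus
circuits, the pieces they meet stay within distance $3m$ of these sites. Each
retained circuit therefore yields a cycle surrounding $z$, and these cycles are
vertex-disjoint. By the Borel--Cantelli lemma, this construction fails for only
finitely many pairs $(z,R)$ with $R\ge C\log(\|z\|+2)$ an integer. A large $N$
excludes them. \epf

Increasing $N$, we may assume that $\ell(w)$ is within one percent of $\ell(z)$
whenever $\|w-z\|$ is at most a large fixed multiple of $\ell(z)$. Call the
cycles given by the lemma for $R=\ell(z)$ the {\bf $z$-cycles}. They enclose the
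pieces containing $z$ or its neighbors, so those pieces lie in
$\Lambda(z,2\ell(z))$. Moreover,
\begin{equation}\label{chain}
\text{if }1.2\le\|w-z\|/\ell(z)\le1.8,\text{ every $z$-cycle shares a vertex with
every $w$-cycle,}
\end{equation}
because the regions that they enclose overlap and neither contains the other.

We shall also use three classical facts. Graphs may have multiple edges, and
cycles are regarded as sets of edges. A {\bf 2-separation} of a 2-connected graph
is a partition of its edges into two sides, with at least two edges each, having
exactly two vertices in common. Both sides are then connected. A {\bf twist}
detaches one side and reattaches it with the two vertices interchanged.

\begin{itemize}
\item[(G1)] If two 2-connected graphs have the same cycles through one given
edge, they have the same edges and the same cycles (Lehman~\cite{lehman};
see~\cite[Section~4.3]{oxley}).
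\item[(G2)] Two 2-connected graphs with the same edges and the same cycles are
related by a sequence of twists (Whitney~\cite{w33};
see~\cite[Section~5.3]{oxley}).
\item[(G3)] A simple 3-connected planar graph has only one embedding in the
sphere, up to homeomorphism (Whitney~\cite{w32}).
\end{itemize}

\noindent{\it Proof of Proposition~\ref{shadow}.} Fix an input satisfying
Lemma~\ref{cycles}, the map $\Psi$ and the path $\gamma$. The rest of the
argument is deterministic. Let $L$ be very large, depending on all of these, and
such that $\gamma$ lies in $\Lambda(0,L/10)$.

\medskip\noindent{\it Step 1: two graphs with the same cycles.}
Keep $\omega$ in the cells that meet $\Lambda(0,L)$, and consider only the
centers of these cells. Give every other site $(j,k)$ of $\Lambda(0,2L)$ the
label $0$, and the spin plus if $|k|\le3L/4$ and minus otherwise. Outside
$\Lambda(0,2L)$ use $\omega^s$. Let $\xi$ be the spin configuration of this
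input. Let $\xi'$ be its output under $\Psi$, overwritten by $\xi$ in the cores
around all the centers.

We now vary the states of the centers in the input. Since $\Psi$ accepts the
socket, this changes $\xi'$ only at the centers, where it agrees with $\xi$. Also,
the overwriting does not alter the diagram. Since $\Psi$ preserves diagrams, we
conclude that \emph{for every choice of states, the two ends of row $0$ are
joined in $\xi$ if and only if they are joined in $\xi'$.}

Take a box, with minus top and bottom rows, whose interior contains all sites
where $\xi$ or $\xi'$ differs from $\sigma^s$. Outside it, make both
configurations minus, except for one plus path that goes around the box and joins
the two ends of row $0$. On this path place one additional center $e_*$, turned
off. Each of $\xi,\xi'$ now has a finite plane graph of pieces and centers, and
the two graphs have the same edges. In the graph of $\xi$ the ends $a,b$ of $e_*$
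are distinct, because the pieces of $\sigma$ meeting $\Lambda(0,2L)$ have
diameter $O(\log L)$. In either graph, a cycle through $e_*$ consists of $e_*$
and a minimal set of centers that joins the ends of row $0$ when turned on. So
the two graphs have the same cycles through $e_*$.

Let $G$ and $G'$ be their blocks containing $e_*$. Every $z$-cycle with
$z\in\Lambda(0,L/2)$ lies in $G$. To see this, delete any vertex $x$.
Using~(\ref{chain}), go horizontally from the given cycle along a chain of
$w$-cycles, choosing for each $w$ one that avoids $x$, until you reach one of
$a,b$ other than $x$. By Menger's theorem there are two disjoint paths from the
cycle to $a$ and $b$, which proves the assertion. By~(G1), $G$ and $G'$ have the
same edges and the same cycles.

\medskip\noindent{\it Step 2: a common skeleton.}
Consider a 2-separation of $G$ with common vertices $x,y$. For each
$z\in\Lambda(0,L/2)$ choose a $z$-cycle avoiding $x$ and $y$. By~(\ref{chain})
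the union of these cycles is connected, so it lies on one side. Call the other
side \emph{minor}. It is connected and shares no vertex with the chosen cycles.
So if it contains a center $z\in\Lambda(0,L/2)$, it is enclosed by the chosen
$z$-cycle.

Replace the minor side by a single edge from $x$ to $y$, and repeat as long as
possible. This makes sense because a 2-separation of the reduced graph expands to
one of $G$. We end with a graph $H$ that has no 2-separation. Each edge $h$ of
$H$ stands for a subgraph $X_h$ of $G$ with two terminals, which is a single edge
or a minor side. We call it a {\bf network}. We have shown that
\begin{equation}\label{small}
\text{a network containing a center }z\in\Lambda(0,L/2)\text{ lies in }
\Lambda(z,2\ell(z)).
\end{equation}
In particular $H$ has at least four edges, so it is simple and 3-connected.

In a 2-connected graph built from such an $H$ by substituting networks for edges,
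one side of any 2-separation is contained in a single network. Indeed, $H$ stays
connected when any two of its vertices or edges are removed. So the two
separating vertices belong to the same network, and all other networks are on one
side. A twist therefore only rearranges one network. By~(G2), $G'$ is also built
from $H$, with a network $X'_h$ that has the same edges as $X_h$ for each $h$.
By~(G3), the embeddings of $H$ given by $G$ and $G'$ agree up to a homeomorphism
of the sphere.

Return the centers to their actual states. Declare $h$ on if the terminals of
$X_h$ are joined by centers of $X_h$ that are on. This happens exactly when some
cycle has edges both in $X_h$ and outside it, with all those in $X_h$ on. So
$X'_h$ gives $h$ the same state.

\medskip\noindent{\it Step 3: corresponding loops.}
A plane graph whose edges are on or off determines a family of tours, which go
around the boundary of a thin neighborhood of the vertices and the on edges. A
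tour runs alongside each on edge that it meets, and cuts across each off edge.

The boundary loops of $\xi$ that touch centers of $G$ touch them in the order of
the tours of $G$. To check this, turn off the centers of $G$ only, and let $K_v$
be the plus cluster containing the vertex $v$ of $G$. These clusters are distinct
because $G$ is a block. Since $G-v$ is connected, all centers of $G$ adjacent to
$K_v$ lie along a single boundary loop of $K_v$. Thus $K_v$ plays the role of a
disk around $v$, and turning a center on attaches a band between two such disks.
The same holds for $\xi'$ and $G'$.

The part of $G$ outside a network lies in a single face of that network, because
$H$ is simple and 3-connected. A tour that enters the network at one terminal
therefore leaves at the other terminal, on the same side, if $h$ is on. It leaves
at the same terminal, on the other side, if $h$ is off. So the boundary loops of
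$\xi$ that touch at least two networks correspond bijectively to the tours of
$H$, and the same is true for $\xi'$. By Step~2, \emph{these loops of $\xi$ and
$\xi'$ are paired so that paired loops visit the same cyclic sequence of
networks.}

\medskip\noindent{\it Step 4: confinement.}
The centers have the same positions in $\xi$ and $\xi'$, but so far we know
nothing about the size of the pieces of $\xi'$. We claim that for
$z\in\Lambda(0,L/4)$, in both configurations,
\begin{equation}\label{confine}
\text{a b-path that touches $z$ and no center of $G$ lies in }\Lambda(z,C\ell(z)).
\end{equation}
For $\xi$ this is clear, since such a path cannot cross a $z$-cycle.

For $\xi'$, write $\ell=\ell(z)$ and $R=M\ell$, where $M\ge20$ is a large
constant. Lemma~\ref{cycles} gives nested vertex-disjoint cycles
$C_1,\ldots,C_{2s+1}$ in $\Lambda(z,2R)\setminus\Lambda(z,R)$, with $s>5\ell$.
Each $C_i$ meets three disjoint $w$-cycles for a site $w$ on it, so it belongs to
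$G$. By~(\ref{small}) no $C_i$ is contained in one network, so they give
vertex-disjoint cycles of $H$. Hence they are also vertex-disjoint cycles of
$G'$. Trace them by disjoint lattice circuits $\Gamma_1,\ldots,\Gamma_{2s+1}$
running through their centers and their pieces in $\xi'$.

The two embeddings of $H$ agree, and $e_*$ is outside all the cycles in both. So
the $\Gamma_i$ are nested in the same order as the $C_i$. Furthermore, if $X_h$
shares no vertex with $C_i$, then $X'_h$ is inside $\Gamma_i$ exactly when $X_h$
is inside $C_i$.

Suppose that the middle circuit $\Gamma=\Gamma_{s+1}$ contains a site $w$ with
$\|w-z\|\le R/2$ or $\|w-z\|=\lfloor3R\rfloor$. A $w$-cycle supplies a center $v$
of $G$ within graph distance $5\ell$ of $w$. By~(\ref{small}), the network of $v$
in $G$ misses the annulus. So $v$ is inside all the $\Gamma_i$ or outside all of
them. A lattice path from $w$ to $v$ must then meet $s>5\ell$ disjoint circuits
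other than $\Gamma$, which is a contradiction.

Since $\Gamma$ passes through centers in the annulus, it follows that $\Gamma$
lies in $\Lambda(z,3R)\setminus\Lambda(z,R/2)$. It surrounds the centers of a
$z$-cycle, and hence it surrounds $z$. All sites of $\Gamma$, except possibly
centers of $G$, are plus in $\xi'$. This proves~(\ref{confine}).

\medskip\noindent{\it Step 5: conclusion.}
Cut each of two paired loops whenever it arrives at a new network. This divides
the loops into corresponding arcs. Suppose that one of two corresponding arcs
touches $z\in\Lambda(0,L/8)$. By~(\ref{confine}), a center of their network is
within $C\ell(z)$ of $z$. By~(\ref{small}) so are all its centers, and
by~(\ref{confine}) again so are both arcs.

If a b-path of $\xi$ or $\xi'$ in $\Lambda(0,L/8)$ contains a complete arc, match
it with the concatenation of the arcs corresponding to its complete arcs. Any
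other b-path touching $z\in\Lambda(0,L/8)$ has diameter at most $C\ell(z)$, and
this includes those on loops that touch at most one network. Match such a path
with a boundary edge across the rim of a nearby core. That edge belongs to all of
$\sigma$, $\xi$, $\xi'$ and $\Psi\omega$.

Finally, in $\Lambda(0,L/2)$ we have $\xi=\sigma$, and $\xi'$ is related to
$\Psi\omega$ as in Lemma~\ref{distort}. The constants depend only on the socket
and the law of the labels, so the proposition is proved. \epf

\subsection{Proof of Corollary \ref{cor}}

For faithful $\Phi$, combine Theorem~\ref{main}(a) with the convergence in law of
$\F(\sigma)$~\cite{cn}. Conversely, let $\phi({\cal F})$ be the least distance
from a curve of ${\cal F}$ to the set of curves crossing a fixed annulus. This
function is bounded and Lipschitz. By RSW, for some $c>0$ both
$\phi(\F(\sigma))=0$ and $\phi(\F(\sigma))\ge c$ have probability bounded away
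from zero. If the distance tends to zero in probability along a sequence, the
covariance in Theorem~\ref{main}(b) with $\psi=\phi$ stays bounded away from zero
along it. So $\Phi$ is faithful. \epf

\subsection{Proof of Theorem \ref{thmT}}\label{proofT}

Following~\cite{cns}, call a path an {\bf m-path} if no two of its sites that are
two steps apart along it are adjacent. A constant sign m-path never changes under
T if it is closed, or doubly infinite, or if its ends never change. In particular
a {\bf ring}, the set of six neighbors of a site, never changes if it has
constant sign.

\medskip\noindent{\it The upper bound for all $n$.}
The map $\text{T}^n$ fixes $\sigma^s$. If two half-rows are joined in a finite
perturbation, they are joined by a doubly infinite m-path and remain joined. If
two half-rows of the same sign are not joined, such a path of the opposite sign
keeps them apart. So $\text{T}^n$ preserves diagrams.

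Consider the pattern on $\Lambda(0,30)$ in which $x\ne0$ is plus exactly when
$|\operatorname{Re}x|>|\operatorname{Im}x|$, with core $\Lambda(0,20)$. It is a
socket. Near a site $x$ on the rim of the core, the sites with the sign of $x$
include those of a half-plane containing $x$. Let $v$ be the unit lattice vector
with the largest component along the inner normal of that half-plane. The ring
around $x+v$ contains $x$ and lies in the half-plane. So the rim of the core
never changes, and it shields the outside from the center. This rim consists of
four arcs. When the center is on, row $0$ joins the two plus arcs forever. When
it is off, the line $j=0$ joins the two minus arcs forever. Thus every
$\text{T}^n$ accepts this socket.

Proposition~\ref{shadow} now applies to all finite $n$ with the same $C$ and $N$.
Its conclusion extends to $n=\infty$, because $\sigma^n=\sigma^\infty$ in any
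bounded region for large $n$. By~(\ref{scale}), the distance is at most
$C\delta\log(1/\delta)$ for all $n$.

\medskip\noindent{\it The upper bound for small $n$.}
Let $S$ be the set of sites that flip in one step, and flip them one at a time in
any order. We claim that when $y\in S$ is flipped, its agreeing neighbors form a
proper arc of its ring, possibly empty.

Say $y$ is minus. At the start of the step, its minus neighbors form an arc $Y$
of at most two sites. Among its plus neighbors only those next to $Y$ can belong
to $S$, since the others have two nonadjacent plus neighbors. Let $x$ be a plus
neighbor of $y$ next to $y_1\in Y$, and let $w,y,y_1,w'$ be consecutive neighbors
of $x$. Then $w$ is plus. If $y_1\in S$, then $w'$ is plus too, and so
$x\notin S$. Thus $x$ can turn minus only if $y_1$ stays minus, and the claim
follows.

Each flip therefore either erases the loop around $y$, or replaces one arc of the
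perimeter of $y$ in a loop by the complementary arc. Perform the flips in three
rounds, according to a proper three-coloring of $\TT$. In each round the loops
move by at most the diameter $2/\sqrt3$ of a hexagon. Hence every loop at time
$n$ is within Fr\'echet distance $4n$ of the loop at time $0$ from which it
comes, and the loops erased by time $n$ had diameter at most $8n+2$.

An edge between two constant sign rings of opposite signs is a boundary edge at
all times. The box $\Lambda(z,R)$ offers at least $cR^2$ independent chances for
such an edge. By the Borel--Cantelli lemma there is one within distance
$C\sqrt{\log(|z|+N)}$ of every $z$, for some finite $N$. Matching the arcs of
erased loops with these edges and scaling as in~(\ref{scale}), we obtain the
bound $C\delta(n+\sqrt{\log(1/\delta)})$.

\medskip\noindent{\it The lower bound.}
A pattern that prescribes at most $\log_2(1/\delta)$ spins, in a set of diameter
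$O(\log(1/\delta))$, has probability at least $\delta$. For small $\delta$ it
therefore occurs somewhere in $\Lambda(0,1/\delta)$, except with probability at
most $\exp(-\delta^{-1/2})$. We apply this to $O(\log(1/\delta))$ patterns and
use the Borel--Cantelli lemma along $\delta=2^{-i}$. In the scaled box,
$\text{d}$ is comparable to the Euclidean metric.

The first pattern is a plus ball of radius $m\ge3$ in the graph distance, with a
single minus site in the middle. Each plus site lies on a plus ring, so the ball
is entirely plus at all times $n\ge1$. The boundary of the middle site is then at
distance at least $cm$ from every b-path of $\sigma^n$. We may take $m$ of order
$\sqrt{\log(1/\delta)}$.

For the second pattern, let $I=\{(j,0):|j|\le m\}$ and $I'=\{(0,k):|k|\le m\}$.
Make $I$ minus. Through each site outside $I$ that is adjacent to $I$ or belongs
to $I'$, choose a ring avoiding $I$ and make it plus. This prescribes $O(m)$
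spins. The segment $I$ loses its ends at each step, so $I'$ is entirely plus at
all times $n>m$. No b-path of $\sigma^n$ then crosses $I'$, and so none is within
Fr\'echet distance $cm$ of the upper boundary of $I$. We may take
$m=\min\{n-1,\lfloor c\log(1/\delta)\rfloor\}$. Together the two patterns give
the lower bound. \epf

\section{Further models}\label{last}

\subsection{Arbitrary orders of updating}

Call a configuration {\bf reachable} from $\sigma$ if it results from finitely
many steps, each of which flips an arbitrary subset of the spins that T would
flip, or if it is a pointwise limit of such configurations.

\begin{proposition}
Almost surely, for all sufficiently small $\delta$, every configuration $\tau$
reachable from $\sigma$ satisfies
$\dist(\F(\sigma),\F(\tau))\le C\delta\log(1/\delta)$.
\end{proposition}

\pf Given sets $S_1,\ldots,S_n$, let $\Psi$ apply the rule of T at the sites of
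$S_i$ in step $i$. This is a local map. The first part of Section~\ref{proofT}
used only that the rule is nearest neighbor and that m-paths are stable. So
$\Psi$ preserves diagrams and accepts the same socket. Proposition~\ref{shadow}
holds simultaneously for all such maps, and its conclusion passes to pointwise
limits. \epf

The subsets may thus be chosen with full knowledge of $\sigma$. This covers the
zero-temperature Domany model in its form on $\TT$~\cite[Section~4]{cns}, at all
times including $\infty$. Indeed, that rule flips a spin only if all its agreeing
neighbors belong to one adjacent pair.

\subsection{A rule that attains the logarithm in one step}

\begin{proposition}\label{sharp}
Let $\Phi$ flip exactly those spins that agree with all six of their neighbors.
Then $\Phi$ is faithful, and almost surely
$\dist(\F(\sigma),\F(\Phi\sigma))\ge c\delta\log(1/\delta)$ for all sufficiently
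small $\delta$.
\end{proposition}

\pf The rule fixes $\sigma^s$, and every boundary of $\sigma$ is a boundary of
$\Phi\sigma$. So $\Phi$ preserves diagrams. Consider the following pattern of
$O(m)$ spins. The segment $I'=\{(0,k):|k|\le m\}$ is plus. At the other sites
with $|j|\le m+2$, rows $-1,0,1$ are plus and rows $\pm2$ are minus. For
$|j|\le m$, row $0$ flips and row $1$ does not. The b-path of the output between
these two rows is at Fr\'echet distance at least $cm$ from every b-path of
$\sigma$, since none of those crosses $I'$. As in Section~\ref{proofT}, the
pattern occurs in $\Lambda(0,1/\delta)$ with $m$ of order $\log(1/\delta)$. \epf

\subsection{A small change of T that gives independence}

Modify T so that a spin also flips when it has exactly two agreeing neighbors and
these are seen from it at an angle of $120^\circ$. The new rule still fixes
$\sigma^s$. Perturb $\sigma^s$ by making $(0,1)$ plus, and $(j,0)$ and $(-j,2)$
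minus for $1\le j\le5$. The left half of row $0$ is now joined to the right half
of row $2$, and the diagram has $\df=1$. In one step no minus spin flips, while
the spin at the origin does. This cuts the connection, and the new diagram has
$\df=2$.

Translations and the global flip do not change $\df$, so the rule is not
faithful. By Theorem~\ref{main}(b), a single step of it makes the macroscopic
cluster boundaries asymptotically independent of the initial ones.

\end{document}
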